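\documentclass[11pt]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\rc{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\zc{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\fm{{\mathfrak m}}
\def\ep{\varepsilon}
\def\id{\mathrm{id}}
\def\Op{\mathrm{Op}}
\def\Jac{\mathrm{Jac}}
\def\Hom{\mathrm{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem{df}{Definition}

\def\zv{\bfseries\itshape}

\begin{document}

\begin{center}
{\Large\scshape Frobenius algebras and quantization of the even symplectic category}
\vskip 7mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all continuous projective unitary representations of the groups of
symplectomorphisms of $\rc^{2n}$, $n\geq1$, that together form a symmetric monoidal
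functor. Irreducibility, finiteness and a classical limit are not assumed. Such functors
are in bijection with the finite-dimensional commutative real Frobenius algebras $R$ whose
local factors have residue field $\rc$ and are different from $\rc$. The Hilbert space of
$\rc^{2n}$ is $L^2(R^n)$.

The algebra is reconstructed by an argument that works over any ground ring and produces a
self-dual locally compact ring. Ordinary quantum mechanics would be the excluded case
$R=\rc$, and the smallest nontrivial solutions are the prequantizations. Infinitely many of
the functors extend to all symplectic manifolds and to Lagrangian relations with densities.

{\em MSC2020:} 53D50, 81S10, 22E66, 58A32

{\em Keywords:} symplectic category, quantization functor, multiplicative unitary, Weil algebra
\end{abstract}

\section{Introduction}

In A.~Weinstein's dictionary \cite{We}, quantization should send symplectic manifolds to
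vector spaces, products to tensor products, and Lagrangian relations to linear maps.
P.~\v Severa \cite{Se,Se2} showed that for odd symplectic supermanifolds this is an actual
functor. For ordinary symplectic manifolds the theorems of Groenewold, Van Hove and Gotay
\cite{Gr,VH,Go} forbid a functor that agrees with Schr\"odinger quantization (see
\cite{GGT,La} for surveys). They leave open which functors do exist.

We answer this question for the phase spaces $\rc^{2n}$ and unitary operators. The rule
``product $\mapsto$ tensor product'' turns out to be so strong that it forces the Hilbert
space to consist of functions on a ring $R$. Each part of the structure of $R$ comes from
one canonical transformation:

\begin{center}
\begin{tabular}{r|l}
$(x,y)\mapsto(x,y+x)$ & addition and topology of $R$\\
$(x,y,z)\mapsto(x,y,z+xy)$ & multiplication of $R$\\
$(x,p)\mapsto(x,p+1)$ & a character of $R$\\
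$(x,p)\mapsto(p,-x)$ & self-duality of $R$
\end{tabular}
\end{center}

\noindent We then decide exactly which rings occur. The classical counterpart of the
result is the theorem of Eck, Kainz--Michor and Luciano that product preserving bundle
functors on manifolds come from Weil algebras \cite[Ch.~VIII]{KMS}. We begin with the
statement and with examples; the proof takes Sections 3--6. In Section 7 we pass to
Lagrangian relations and compare with the odd case.

\section{Quantization functors on phase spaces}

Let $G_n$ be the group of all symplectomorphisms of $\rc^{2n}=(\rc^2)^n$, with
$\omega=\sum dp_j\wedge dx_j$. Projective unitary groups carry the quotient of the strong
operator topology.

\begin{df}
A {\zv quantization functor} is a separable complex Hilbert space $\cH\neq0$ with
homomorphisms $\rho:G_n\to PU(\cH^{\otimes n})$, $n\geq1$, such that
\begin{enumerate}
\item[(Q1)] $\rho(\phi\times\phi')=\rho(\phi)\otimes\rho(\phi')$;
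\item[(Q2)] the exchange of the factors of $\rc^2\times\rc^2$ goes to the exchange of the
factors of $\cH\otimes\cH$;
\item[(Q3)] $t\mapsto\rho(\phi_t)$ is continuous whenever $\phi_t(z)$ is smooth in $(t,z)$.
\end{enumerate}
An {\zv isomorphism} is a unitary $\cH\to\cH'$ whose tensor powers intertwine $\rho$ and $\rho'$.
\end{df}

Any symmetric monoidal functor on the symplectic category that represents
symplectomorphisms continuously by unitary operators, even if only up to phases, restricts
to such a $\rho$.

By a {\em Frobenius algebra} we mean a finite-dimensional commutative unital real algebra
$R$ with a linear form $\tau$ such that $\tau(ab)$ is nondegenerate. It is a product of
local ones. Call it {\em admissible} if every local factor has residue field $\rc$ and a
nonzero maximal ideal. We allow $R=0$. If all residue fields of $R$ are real, every smooth
map $f:\rc^m\to\rc^l$ has a prolongation $f_R:R^m\to R^l$, defined in each local factor by
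Taylor expansion in the nilpotent part. It respects composition, and for polynomials it is
the usual evaluation.

We shall use the symplectomorphisms
$$S_f(x,p)=(x,p+\nabla f(x)),\qquad J(x,p)=(p,-x).$$
Here $f$ is a function on $\rc^n$ and $J\in G_1$. We call $S_f$ a {\em shear}.

\begin{thm}\label{main}
Isomorphism classes of quantization functors are in bijection with isomorphism classes of
admissible Frobenius algebras. The functor corresponding to $(R,\tau)$ is the unique one
with $\cH=L^2(R)$ and
\begin{equation}\label{formulas}
\rho(S_f)=e^{i\tau(f_R)},\qquad\rho(J)=\cF,
\end{equation}
where the first operator is a multiplication on $L^2(R^n)$ and $\cF$ is the unitary Fourier
transform with kernel $e^{-i\tau(ab)}$.
\end{thm}

For $R=0$ we get the trivial functor $\cH=\cc$. For $R=\rc$ and $\tau(1)=1/\hbar$ the
formulas (\ref{formulas}) are those of ordinary quantum mechanics, and this algebra is not
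admissible.

The only admissible algebra of dimension 2 is $\rc[\ep]/\ep^2$. After rescaling $\ep$ we
have $\tau(\ep)=1$, and $\tau(1)$ is a free parameter. The construction of Section 5 gives
$\cH=L^2(\rc^2)$ with Koopman's representation if $\tau(1)=0$, and with Van Hove's
prequantization if $\tau(1)=1/\hbar$. Prequantization is therefore characterized as the
smallest nontrivial quantization functor. In dimension 3 we have $R=\rc[\ep]/\ep^3$, and we
get fields of Kostant's symplectic spinors \cite{Ko}. There are many more examples: any
nonconstant polynomial $P$ in $m$ variables gives the admissible algebra
$\rc[\partial_1,\dots,\partial_m]/\mathrm{Ann}\,P$, with $\tau(D)=(DP)(0)$.

The theorem also gives a no-go statement whose hypotheses do not mention the Schr\"odinger
representation. In every nontrivial quantization functor, the classical position and
momentum can be measured simultaneously and exactly:

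\begin{cor}
If $\dim\cH>1$, there is a projection-valued measure $\Pi$ on $\rc^{2n}$, acting on
$\cH^{\otimes n}$, such that $\rho(\phi)\Pi(U)\rho(\phi)^{-1}=\Pi(\phi(U))$ for all
$\phi\in G_n$ and all Borel sets $U$.
\end{cor}

\section{The theorems of Baaj--Skandalis and Turaev}

Here we collect the results that we need from the literature. For an operator $V$ on
$\cH\otimes\cH$, let $V_{ij}$ denote $V$ acting on the $i$th and $j$th factors of a tensor
power of $\cH$.

\begin{thm}[S.~Baaj and G.~Skandalis {\cite[Th\'eor\`eme 2.2]{BS}}]\label{bs}
Let $\cH$ be separable and let $V$ be a unitary on $\cH\otimes\cH$ with
$V_{12}V_{13}V_{23}=V_{23}V_{12}$ and $V_{13}V_{23}=V_{23}V_{13}$. Then there are a second
countable locally compact group $G$, a Hilbert space $\cK$ and a unitary
$\cH\cong L^2(G)\otimes\cK$ under which $V=V_G\otimes1_{\cK\otimes\cK}$. Here $G$ has its
right Haar measure and $(V_Gw)(a,b)=w(ab,b)$.
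\end{thm}

We give $G_n$ the topology of $C^\infty$ convergence on compact sets.

\begin{thm}[D.~Turaev \cite{Tu}, see also \cite{BT}]\label{turaev}
The subgroup generated by $J\times\dots\times J$ and by the shears $S_f$ with polynomial
$f$ is dense in $G_n$.
\end{thm}

We also need two routine lemmas.

\begin{lem}\label{cont}
A homomorphism $\rho$ on $G_n$ that satisfies (Q3) is continuous.
\end{lem}
\begin{proof}
Let $\phi_k\to\id$. It suffices to show that $\rho(\phi_k)\to1$ along a subsequence. Put
$D_k=D\phi_k(0)$. For large $k$ the symplectomorphisms
$$z\mapsto e^{(s-1)\log D_k}\,\frac{\phi_k(sz)-\phi_k(0)}{s}+s\phi_k(0),\qquad0\leq s\leq1,$$
form a smooth isotopy from $\id$ to $\phi_k$. These isotopies tend to the constant one,
with all derivatives, on compact sets. Fix bump functions $s_j(t)$ with maximum 1,
supported inside $(\frac1{j+1},\frac1j)$. Choose $k_j$ so large that the $k_j$th isotopy,
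with $s=s_j(t)$, is within $2^{-j}$ of the identity in the $C^j$ norm in $(t,z)$ for
$|z|\leq j$. The pieces glue to a smooth family that equals $\id$ for $t\leq0$. Now apply (Q3).
\end{proof}

\begin{lem}\label{meas}
Let $R$ and $R'$ be second countable locally compact abelian groups. Let
$\mu:R^n\times R\to R'$ be measurable, with $\mu(a,b+b')=\mu(a,b)+\mu(a,b')$ almost
everywhere. Then $\mu(a,b)=\eta(a)(b)$ a.e.~for a measurable map $\eta$ from $R^n$ to the
group $\Hom(R,R')$ of continuous homomorphisms. If $\mu$ is also a.e.~additive in $a$, it
agrees a.e.~with a continuous biadditive map.
\end{lem}
\begin{proof}
A measurable map from a second countable locally compact group to a Polish group that is
multiplicative on almost all pairs agrees a.e.~with a continuous homomorphism
\cite[Theorems B.2, B.3]{Zi}. This and Fubini's theorem give $\eta$. With the compact-open
topology, $\Hom(R,R')$ is a Polish group. It injects continuously into the Polish space of
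classes of measurable maps $R\to R'$. The injection is thus a Borel isomorphism onto its
image, and so $\eta$ is measurable. For the last statement apply the quoted fact to $\eta$.
\end{proof}

\section{Reconstruction of the ring}

This section uses no continuity assumption, and $k$ is an arbitrary commutative ring. The
{\em tame group} $G_n(k)$ is the group of polynomial automorphisms of the affine
$2n$-space over $k$ generated by the shears $S_f$ with $f\in k[x_1,\dots,x_n]$, by $J$
acting on any one factor, and by permutations of the factors.

\begin{thm}\label{ring}
Let $\cH\neq0$ be separable and let $\rho:G_n(k)\to PU(\cH^{\otimes n})$ be homomorphisms
satisfying (Q1) and (Q2). Then there are a second countable locally compact commutative
$k$-algebra $R$, a character $\psi$ of its additive group, and a unitary
$\cH\cong L^2(R)$, such that
\begin{enumerate}
\item $a\mapsto\psi(a\,\cdot\,)$ is an isomorphism of $R$ with its Pontryagin dual $\hat R$;
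\item $\rho(S_f)$ is multiplication by $\psi(f(a))$, $a\in R^n$;
\item $\rho(J)$ is the Fourier transform with kernel $\psi(-ab)$.
\end{enumerate}
\end{thm}

This is a converse to the setting of A.~Weil's paper \cite{Wl}, where the locally compact
group is given in advance. In finite dimensions, a relative of Step 1 below is the
description of strongly complementary observables by abelian groups \cite{CDKW}.

\begin{proof}
Write $T_\varphi$ for the cotangent lift of a transformation $\varphi$ of the position
variables. If $\varphi(x,y)=(x,y+f(x))$, where $y$ is a single variable and $x$ stands for
the others, a direct computation gives
\begin{equation}\label{rel}
T_\varphi=J_y\,S_{fy}\,J_y^{-1},\qquad T_\varphi^{-1}S_gT_\varphi=S_{g\circ\varphi},
\end{equation}
where $J_y$ is $J$ on the factor of $y$. By (Q1) and (Q2), all permutations are represented
by the corresponding permutations of tensor factors. The sign $\doteq$ will mean equality up
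to a constant phase (almost everywhere, for functions).

\smallskip
{\em Step 1: the group $R$.} Let $E_{ij}$ be the cotangent lift of the map that subtracts
$x_j$ from $x_i$, and choose a unitary $V$ representing $\rho(E_{12})$. Then $V_{ij}$
represents $\rho(E_{ij})$. From $E_{12}E_{13}E_{23}=E_{23}E_{12}$ we get
$V_{12}V_{13}V_{23}=cV_{23}V_{12}$ for a phase $c$. Replacing $V$ by $c^{-1}V$, we may
assume $c=1$.

Next, $E_{13}^{-1}$ is the commutator of $E_{14}$ and $E_{43}$, and both of these commute
with $E_{23}$ and with $E_{12}$. An operator that commutes with two unitaries up to phases
commutes exactly with their group commutator. Hence $V_{13}$ commutes with $V_{23}$ and
with $V_{12}$. By Theorem \ref{bs}, $\cH=L^2(R)\otimes\cK$ and $V=V_R\otimes1$ for a
locally compact group $R$. The relation $V_{12}V_{13}=V_{13}V_{12}$ says that $R$ is
abelian, and we write it additively.

Let $\sigma$ be the exchange of two factors. Then
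$$E_{12}E_{21}^{-1}E_{12}=(J^2\times\id)\,\sigma,$$
since both sides are the lift of $(x,y)\mapsto(-y,x)$. Let $P$ represent $\rho(J^2)$, let
$P_0$ be the operator on $\cH$ induced by $a\mapsto-a$, and let $\Sigma_R$ and $\Sigma_\cK$
exchange the two copies of $L^2(R)$ and of $\cK$. By (Q2),
$$(P_0\otimes1)\Sigma_R\doteq(P\otimes1)\Sigma_R\Sigma_\cK.$$
So $\Sigma_\cK$ acts on the first copy of $\cH$ only. This forces $\dim\cK=1$, and then
$P\doteq P_0$. Thus $\cH=L^2(R)$, and $\rho(E_{ij})$ is the push-forward by the map of
$R^n$ that subtracts $a_j$ from $a_i$.

\smallskip
{\em Step 2: shears are multiplications.} Let $U$ represent $\rho(S_f)$ on $L^2(R^n)$.
Since $S_f\times\id$ commutes with $E_{n+1,j}$, we have
$(U\otimes1)V_{n+1,j}(U\otimes1)^{-1}=cV_{n+1,j}$. After a Fourier transform in the last
variable, $V_{n+1,j}$ is multiplication by $\chi(a_j)$ on $L^2(R^n\times\hat R)$. Hence
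$U\chi(a_j)U^{-1}=c\chi(a_j)$ for almost all $\chi\in\hat R$. By strong continuity this
holds for all $\chi$, and $\chi=1$ gives $c=1$. Characters generate the maximal abelian
algebra $L^\infty(R^n)$, so $U$ is multiplication by a function $m_f$ of modulus one.

We have $m_{f+g}\doteq m_fm_g$, and $m_f$ is compatible with permuting the variables and
with adding unused ones. If $\varphi$ is as in (\ref{rel}) and $\rho(T_\varphi)$ is the
push-forward by a measure preserving bijection $\Phi$, then
\begin{equation}\label{subst}
m_{g\circ\varphi}\doteq m_g\circ\Phi.
\end{equation}
So far we may use this when $\varphi$ adds one variable to another. It gives
$$m_{fy}(a,b+b')\doteq m_{fy}(a,b)\,m_{fy}(a,b'),$$
and we fix the phase of $m_{fy}$ so that equality holds. By Lemma \ref{meas},
$m_{fy}(a,\cdot)$ is a character that depends measurably on $a$. In the same way
$m_{xy}(a+a',b)\doteq m_{xy}(a,b)m_{xy}(a',b)$. Here the phase is 1, as both sides are
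characters in $b$. So $m_{xy}$ agrees a.e.~with a continuous bicharacter $\beta$. Exchanging
$x$ and $y$ shows that $\beta$ is symmetric.

\smallskip
{\em Step 3: self-duality.} Let $Z$ represent $\rho(J)$ and put $(\lambda_aw)(b)=w(b-a)$.
The first relation in (\ref{rel}), with $f=x$, gives $Z\beta(a,\cdot)Z^{-1}=c\lambda_a$ for
almost all $a$. As before, it follows that
\begin{equation}\label{four}
Z\beta(a,\cdot)Z^{-1}=\lambda_a\qquad\mbox{for all }a\in R.
\end{equation}
If $\beta(a_j,\cdot)\to1$ in $\hat R$, then $\lambda_{a_j}\to1$ strongly, and so $a_j\to0$.
Thus $a\mapsto\beta(a,\cdot)$ is a topological embedding. Its image is a locally compact
subgroup, hence closed. By symmetry of $\beta$, the annihilator of the image is the kernel
of the embedding, which is zero. So $\beta$ identifies $R$ with $\hat R$.

The Fourier transform $\cF$ with kernel $\bar\beta$ also satisfies (\ref{four}), and
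$\cF^2=P_0\doteq Z^2$. Conjugation by $Z$ and by $\cF$ therefore agree on characters and on
translations. These operators act irreducibly, so $Z\doteq\cF$.

\smallskip
{\em Step 4: the product.} For each $f\in k[x_1,\dots,x_n]$ there is now a measurable map
$[f]:R^n\to R$, unique almost everywhere, with $m_{fy}(a,b)\doteq\beta([f](a),b)$. It is
compatible with permuting and adding variables. We have $[f+g]=[f]+[g]$ and
$[x_j](a)=a_j$, and $[t]$ is constant for $t\in k$.

By (\ref{rel}) and (\ref{four}), for $\varphi(x,y)=(x,y+f(x))$ the operator
$\rho(T_\varphi)$ is the push-forward by $\Phi(a,b)=(a,b+[f](a))$. So (\ref{subst}) holds
for all such $\varphi$. Applied to $g$ times a new variable, it gives
\begin{equation}\label{subst2}
[g\circ\varphi]=[g]\circ\Phi\qquad\mbox{a.e.}
\end{equation}
In particular $[x_1x_2]$ is a.e.~additive in each argument. By Lemma \ref{meas} it agrees
a.e.~with a continuous biadditive map, which is symmetric and which we write as
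$(a,b)\mapsto ab$. Let $y$ and $z$ be new variables. Applying (\ref{subst2}) twice to $yz$,
we get
$$[(y+f)(z+g)](a,b,c)=\big(b+[f](a)\big)\big(c+[g](a)\big).$$
Subtract the cases $f=0$ and $g=0$ of this identity and add the case $f=g=0$. The result is
$[fg]=[f][g]$ a.e.

Now $(x_1x_2)x_3=x_1(x_2x_3)$ shows that the product is associative almost everywhere,
hence everywhere. Likewise $[1]$ is a unit and $t\mapsto[t]$ is a ring homomorphism
$k\to R$. It follows that $[f]$ is the evaluation of $f$ in the $k$-algebra $R$.

Finally put $\psi=\beta(\cdot,1)$. The substitution $y\mapsto y+1$ in (\ref{subst}) gives
$m_{fy}(a,b)\,m_f(a)\doteq\beta(f(a),b+1)$, that is, $m_f(a)\doteq\psi(f(a))$. For $f=xy$
this says that $\beta(a,b)=\psi(ab)$.
\end{proof}

\section{Construction of the functors}

\begin{thm}\label{exist}
For every admissible $(R,\tau)$ there is a quantization functor satisfying (\ref{formulas}).
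\end{thm}

We shall prolong symplectomorphisms to $R^{2n}$ and observe that they preserve a partial
polarization. Lifts of Poisson structures by Frobenius Weil algebras were studied by
Shurygin \cite{Sh}. The representations that we obtain are of the same kind as Kirillov's
representations of diffeomorphism groups induced from jets \cite{Ki}. For Weyl quantization
$\Op$ and the Schr\"odinger--Weil representation we refer to \cite{Fo}.

\begin{proof}
A product of algebras corresponds to a tensor product of functors. So let $R$ be local,
with maximal ideal $\fm\neq0$.

\smallskip
{\em Step 1: an ideal.} For an ideal $I$, the orthogonal complement $I^\perp$ with respect
to $\tau(ab)$ is the annihilator of $I$. In particular, $I$ is isotropic if and only if
$I^2=0$. The ideal $\fm^\perp$ is proper, so it lies in $\fm$ and is isotropic. Choose a
maximal isotropic ideal $I\supset\fm^\perp$ and put $N=I^\perp\subset\fm$. The module $N/I$
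has no nonzero isotropic submodule. If $\fm(N/I)$ were nonzero, the last nonzero
$\fm^j(N/I)$ would be one. Hence
\begin{equation}\label{nil}
\fm N\subset I,\qquad IN=0,\qquad N^3=0.
\end{equation}

Choose a complement $C$ of $I$ in $N$ and an isotropic complement $A$ of $I$ in $C^\perp$,
so that $R=A\oplus I\oplus C$. Let $W=\rc^{2n}$, $B=W\otimes A$ and $E=W\otimes C$. Give
$W\otimes R$ the symplectic form $\tau\circ\omega_R$, where $\omega_R$ is the $R$-bilinear
extension of $\omega$. Then $W\otimes I=B^*$ and
$$W\otimes R=T^*B\times E.$$
We write points as $(b,\xi,c)$.

For $\phi\in G_n$ the prolongation $\phi_R$ is symplectic, since its derivative
$(D\phi)_R$ takes values in $Sp(2n,R)$. The flow of a Hamiltonian $h$ prolongs to the flow
of $\tau(h_R)$. Let $b_0\in W$ be the reduction of $b$ modulo $\fm$. By (\ref{nil}),
$$\phi_R(b+\xi+c)\equiv\phi_R(b)+D\phi(b_0)\,c\pmod{W\otimes I}.$$
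So $\phi_R$ is {\em triangular}: it transforms $b$ by a diffeomorphism of $B$, and it
transforms $c$ by an affine symplectic map that depends only on $b$.

\smallskip
{\em Step 2: quantization of triangular symplectomorphisms.} Let $\Jac$ be the simply
connected Lie group whose Lie algebra consists of the polynomials of degree at most 2 on
$E$. It acts on $E$, with $\exp tq$ acting as the Hamiltonian flow of $q$, and it maps onto
the affine symplectic group. It also has the Schr\"odinger--Weil representation $\cS$, in
which $\exp tq$ acts as $e^{-it\Op(q)}$. The elements acting trivially on $E$ act on $\cS$
by phases. (If $E=0$, then $\Jac=\rc$ and $\cS=\cc$.)

Let $\Gamma=C^\infty(B,\Jac)\rtimes\mathrm{Diff}(B)$. It acts unitarily on the space
$L^2(B,\cS)$ of $\cS$-valued half-densities. It also acts on $T^*B\times E$:
diffeomorphisms act by cotangent lifts, and $g\in C^\infty(B,\Jac)$ acts by
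$$(b,\xi,c)\mapsto\big(b,\ \xi-(dg\,g^{-1})_b(g(b)c),\ g(b)c\big).$$
Here the 1-form $dg\,g^{-1}$ has values in polynomials on $E$, which we evaluate at
$g(b)c$. This is an action, because
$d(gg')(gg')^{-1}=dg\,g^{-1}+\mathrm{Ad}_g(dg'g'^{-1})$ and $\mathrm{Ad}_gq=q\circ g^{-1}$.
It is symplectic: since $B$ is contractible, $g$ is joined to 1 by a smooth path $g_t$, and
this path acts as the flow of the Hamiltonian $(\dot g_tg_t^{-1})(b)(c)$.

An element of $\Gamma$ that acts trivially on $T^*B\times E$ is a constant $g$ acting
trivially on $E$. It therefore acts on $L^2(B,\cS)$ by a phase.

Every triangular symplectomorphism comes from $\Gamma$. Indeed, its family of affine maps
lifts smoothly to $\Jac$, as $B$ is contractible. After composing with an element of
$\Gamma$ we are left with a symplectomorphism $(b,\xi,c)\mapsto(b,\xi',c)$. The form
$(\xi'-\xi)\,db$ is then closed, so it is $du$ for a function $u$, which can depend only on
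$b$. This map is the action of $g=\exp(-u)$.

We define $\rho(\phi)$ as the operator of any element of $\Gamma$ that acts as $\phi_R$.
This is a homomorphism to the projective unitary group. For a smooth family $\phi_t$, the
lift to $\Jac$ and the function $u$ can be chosen smoothly in $t$, which gives (Q3). The
spaces $B$ and $E$ for $\rc^{2n}$ are the $n$th powers of those for $\rc^2$, and
$L^2(B,\cS)$ is the $n$th tensor power. A product of lifts of $\phi_R$ and $\phi'_R$ is a
lift of $(\phi\times\phi')_R$, which gives (Q1). The exchange map is lifted by the exchange
of the factors of $B$ and by a constant $g$ exchanging the factors of $E$. Such a $g$ acts
on $\cS$ as the exchange up to a phase, which gives (Q2).

\smallskip
{\em Step 3: the formulas.} Both $L^2(B,\cS)$ and $L^2(R^n)$ are Schr\"odinger
representations for the symplectic vector space $W\otimes R$. Identify them for $n=1$ by
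the Stone--von Neumann theorem, and for all $n$ by tensor powers. The identification
preserves Schwartz spaces and the Weyl quantization of polynomials.

Let $h$ be a polynomial on $W$ with a complete flow $\phi_t$. By (\ref{nil}),
\begin{equation}\label{ham}
\tau(h_R)=\langle\xi,X(b)\rangle+q_b(c),\qquad\deg q_b\leq2,
\end{equation}
where $X$ is a complete vector field on $B$. The pair $(q,X)$ generates a one-parameter
subgroup of $\Gamma$ that lifts $(\phi_t)_R$. The self-adjoint generator of the
corresponding unitary group equals $\Op(\tau(h_R))$ on products of test functions on $B$
with Schwartz vectors in $\cS$. These span a dense subspace of the Schwartz space, so the
two operators agree on the whole Schwartz space.

Now take $h=-f(x)$ with $f$ a polynomial, or $h=(x^2+p^2)/2$. In the first case
$\Op(\tau(h_R))$ is multiplication by a real polynomial on $R^n$, and in the second it is
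quadratic. In both cases it is essentially self-adjoint on the Schwartz space, so
$\rho(\phi_t)=\exp(-it\,\Op(\tau(h_R)))$. Putting $t=1$ and $t=\pi/2$ respectively, we get
(\ref{formulas}) for polynomial $f$. It extends to smooth $f$ by Lemma \ref{cont}.
\end{proof}

For $R=\rc[\ep]/\ep^2$ with $\tau(\ep)=1$ and $\tau(1)=\kappa$, the space $A$ is spanned by
$1-\kappa\ep/2$, and $B=W$. In (\ref{ham}), $X$ is then the Hamiltonian vector field of
$h$, and $q_z=\kappa\,(h-\frac12z\cdot\nabla h)$. This is the prequantization promised in
Section 2.

One can also see directly where Groenewold's obstruction has gone. Let $r_\alpha$ and
$r^\alpha$ be dual bases of $R$ and put $e=\sum r_\alpha r^\alpha$. If $\Lambda_j(f,g)$ is
the term of order $j\geq1$ in the Moyal product on $W$, the corresponding term for
$\tau(f_R)$ and $\tau(g_R)$ is $\tau(e^{j-1}\Lambda_j(f,g)_R)$. The corrections to the
Poisson bracket begin at $j=3$, so they all contain $e^2$. For a local $R$ the element $e$
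spans $\fm^\perp$, and so $e^2=0$ unless $R=\rc$.

\section{Quantization functors on phase spaces II}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cont} and Theorem \ref{turaev}, a quantization functor is determined by its
values on $J$ and on polynomial shears. So the functor of Theorem \ref{exist} is unique.
Conversely, let $\rho$ be any quantization functor, and let $(R,\psi)$ be given by Theorem
\ref{ring} with $k=\rc$. We must show that $R$ is an admissible Frobenius algebra and that
it is determined by $\rho$.

\smallskip
{\em $R$ is a Frobenius algebra.} Conjugation by $\rho(S_{tx})$ multiplies $\lambda_b$ by
$\psi(tb)$. By (Q3) this number is continuous in $t\in\rc$ for each $b$. By dominated
convergence, a pointwise convergent sequence of characters converges in $\hat R$. Hence the
structure map $\rc\to R\cong\hat R$ is continuous. So $R$ is a locally compact Hausdorff
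topological vector space, and by Riesz's theorem it has finite dimension. Then
$\psi=e^{i\tau}$ for a linear form $\tau$, and $\tau(ab)$ is nondegenerate by self-duality.

\smallskip
{\em All residue fields are real.} Write $R=R'\times R''$, where $R'$ and $R''$ collect the
local factors with residue fields $\rc$ and $\cc$ respectively. Suppose $R''\neq0$. Let
$O\subset R$ be the set of $a=(a',a'')$ such that every eigenvalue of multiplication by
$a''$ on $R''$ is at distance less than $1/4$ from $i$ or from $-i$. It is open and
nonempty. By Runge's theorem there are polynomials $f_j$ with
$$|f_j(z)|<1/j\quad\mbox{for }|\mathrm{Re}\,z|\leq j,\ |\mathrm{Im}\,z|\leq1/4,
\qquad|f_j(z)-z|<1/j\quad\mbox{for }|z\pm i|\leq1/2.$$
Averaging $f_j(z)$ with $\overline{f_j(\bar z)}$, we may take them real. Then
$S_{f_j}\to\id$ in $G_1$, and so $\rho(S_{f_j})\to1$ by Lemma \ref{cont}. On the other hand
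$f_j(a)\to(0,a'')$ for $a\in O$, by holomorphic functional calculus. It follows that
$e^{i\tau(0,a'')}$ is constant on $O$. So $\tau$ vanishes on the ideal $R''$, which
contradicts nondegeneracy.

Now $f_R$ is defined for all smooth $f$, and by Lemma \ref{cont} the formulas
(\ref{formulas}) hold for them.

\smallskip
{\em No local factor is $\rc$.} Suppose $R=\rc\times R_1$, and let
$\kappa=\tau(1,0)\neq0$. For $n=1$ the operators (\ref{formulas}) are tensor products on
$L^2(\rc)\otimes L^2(R_1)$. Their first factors are $e^{i\kappa f}$ and a Fourier transform
$\cF_0$. A tensor product of unitaries is a scalar only if each factor is. So these first
factors satisfy, up to phases, every relation among $J$ and the $S_f$. We exhibit relations
that cannot all hold.

Take $0\neq f\in C_c^\infty(\rc)$, and let $\phi$ be the commutator of $S_f$ and
$JS_fJ^{-1}$. Both maps move points by a bounded distance. The first is the identity for
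large $|x|$, and the second for large $|p|$. Hence $\phi$ is supported in a square
$[-r,r]^2$. Let $g$ be a smooth function that vanishes on $[-r,r]$ and is strictly monotone
on each side of this interval. Then $\phi$ commutes with $S_{tg}$ and with $JS_{tg}J^{-1}$
for all $t$.

Put $P=e^{i\kappa f}$, $Q=\cF_0P\cF_0^{-1}$ and $U=PQP^{-1}Q^{-1}$. The operators
$(P-1)(Q-1)$ and $(Q-1)(P-1)$ are Hilbert--Schmidt, so $U-1$ is compact. The operator $U$
commutes up to phases with $e^{it\kappa g}$ and with $\cF_0e^{it\kappa g}\cF_0^{-1}$. Since
$U$ equals 1 modulo compact operators, these phases are 1.

An eigenspace of $U$ with eigenvalue different from 1 is thus finite-dimensional and
invariant under both one-parameter groups. It is spanned by eigenvectors of multiplication
by $g$, so its elements are supported in $[-r,r]$. For the same reason their Fourier
transforms have compact support. By the Paley--Wiener theorem the eigenspace is zero.
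Therefore $U=1$, that is,
$$(P-1)(Q-1)=(Q-1)(P-1).$$
The range of this operator again consists of compactly supported functions with compactly
supported Fourier transform, so the operator vanishes. But the range of $Q-1$ contains a
nonzero analytic function, and $P-1$ does not annihilate it. This is a contradiction.

\smallskip
{\em The functor determines $(R,\tau)$.} Let $u:L^2(R)\to L^2(\tilde R)$ be an isomorphism
between the functors of $(R,\tau)$ and $(\tilde R,\tilde\tau)$, and let $V$ represent
$\rho(E_{12})$. As in Step 2 of Section 4, $L^\infty(R)$ consists of the operators $m$ such
that $1\otimes m$ commutes with $V$. The characters are the unitaries among them that
satisfy $V(m\otimes1)V^{-1}=m\otimes m$. Neither condition depends on the phase of $V$.
So conjugation by $u$ is a topological isomorphism of the character groups. By Pontryagin
duality, $umu^{-1}=m\circ\alpha$ for a linear isomorphism $\alpha:\tilde R\to R$, first for
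characters and then for all $m\in L^\infty(R)$. Comparing the images of $S_x$, $S_{xy}$ and
$S_{xyz}$, we get
$$\tau(\alpha a)=\tilde\tau(a),\qquad\tau(\alpha a\cdot\alpha b)=\tilde\tau(ab),\qquad
\tau(\alpha a\cdot\alpha b\cdot\alpha c)=\tilde\tau(abc).$$
The last two equations and nondegeneracy give $\alpha(ab)=\alpha a\cdot\alpha b$. So
$\alpha$ is an isomorphism of Frobenius algebras.
\end{proof}

\begin{proof}[Proof of the Corollary]
We have $R\neq0$, so $\cH^{\otimes n}$ has a tensor factor $L^2(B,\cS)$ belonging to a
local factor of $R$. The map $B\to\rc^{2n}$, $b\mapsto b_0$, is $G_n$-equivariant. Let
$\Pi(U)$ be multiplication by the indicator function of $\{b:b_0\in U\}$.
\end{proof}

\section{Lagrangian relations}

Suppose now that $R$ is local and admissible, that $\tau(1)=0$, and that $R$ has an ideal
$I=I^\perp$. For example, take $\rc[\ep]/\ep^{2m}$ with $\tau$ the coefficient of
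$\ep^{2m-1}$. We show that the functor then extends to the whole symplectic category, with
no phases left undetermined. Put $\bar R=R/I$.

For a manifold $M$, let $M(R)$ be the Weil bundle, obtained by prolonging the transition
maps of an atlas \cite{KMS}. It has contractible fibres and a canonical section
$M\subset M(R)$. Weil bundles preserve products, closed embeddings and transversal fibre
products. A positive density $\nu$ on $M$ gives a density $\bar\nu$ on $M(\bar R)$: in
coordinates, we raise the coefficient of $\nu$ to the power $\dim\bar R$. This is well
defined, because the real determinant of an endomorphism of a free $\bar R$-module is the
$(\dim\bar R)$th power of the determinant of its reduction modulo $\fm$.

Let $M$ be symplectic, with Liouville density $\ell$. The symplectic form
$\tau\circ\omega_R$ on $M(R)$ restricts to $\tau(1)\omega=0$ on $M$. It therefore has a
primitive whose pullback to $M$ is zero. Two such primitives differ by $du$, for a unique
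function $u$ vanishing on $M$. So $M(R)$ has a canonical prequantum line bundle, with a
parallel trivialization along $M$. The fibres of $M(R)\to M(\bar R)$ are Lagrangian affine
spaces. The sections parallel along them are the sections of a Hermitian line bundle
$\cL_M$ on $M(\bar R)$.

Let $L\subset\bar M_1\times M_2$ be a closed Lagrangian submanifold, where $\bar M_1$ has
the opposite form. Then $L(R)$ is Lagrangian, and $L\subset L(R)$ is a homotopy
equivalence. So the trivialization along $L$ extends uniquely to a parallel section over
$L(R)$. The fibres of $L(R)\to L(\bar R)$ are connected, so this section descends to a
section $s_L$ of $\cL_{M_1}^*\boxtimes\cL_{M_2}$ over $L(\bar R)$.

Following Guillemin and Sternberg \cite{GS}, we equip each relation with a positive
density (the square of a half-density). Two relations are {\em composable} if the fibre
product $L_1\times_{M_2}L_2$ is transversal and its projection to $M_1\times M_3$ is a
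closed embedding. The composition then carries the density $\nu_1\nu_2/\ell_{M_2}$.

\begin{df}
The {\zv quantization} of $M$ is the space of sections of $\cL_M$, with the pairing given by
$\bar\ell$. The quantization of a relation $(L,\nu)$ is the distributional kernel
$\delta_{L,\nu}$ given by integration over $L(\bar R)$ against $s_L\,\bar\nu$.
\end{df}

\begin{thm}
Products go to tensor products. If two relations are composable, so are their kernels, and
the composition of the kernels is the kernel of the composition. On graphs of
symplectomorphisms of $\rc^{2n}$, with their Liouville densities, we get the functor of
Theorem \ref{main}.
\end{thm}
\begin{proof}
All the constructions respect products. Let $(L,\nu)$ be the composition of $(L_1,\nu_1)$
and $(L_2,\nu_2)$. The fibre product of $L_1(\bar R)$ and $L_2(\bar R)$ over $M_2(\bar R)$
is transversal, and it embeds properly with image $L(\bar R)$. So the product of the two
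kernels and its integral over $M_2(\bar R)$ are defined. The result is integration over
$L(\bar R)$ against $s_{L_2}s_{L_1}\,\bar\nu_1\bar\nu_2/\bar\ell_{M_2}$. The density here is
$\bar\nu$, by the remark on determinants. The section $s_{L_2}s_{L_1}$ is parallel on
$L(R)$ and equals the trivialization on $L$, so it is $s_L$.

The graph of $\phi$ gives the natural action of $\phi_R$ on polarized sections. For
$M=\rc^{2n}$ we have $M(R)=T^*B$ with its vertical polarization, and $E=0$. Up to a phase,
this action is that of the group $\Gamma$ of Section 5.
\end{proof}

Algebraic structures can now be transported as in \cite{Se}. For instance, a symplectic
groupoid $Y$, with a density on the graph of its product that makes the product
associative, goes to the convolution algebra of the groupoid $Y(\bar R)$ twisted by $\cL_Y$.

We end with a comparison with the odd case, which is not covered by Theorem \ref{main}. Take
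$R=\rc[\theta]$ with $\theta$ odd, $I=(\theta)$, and let $\tau$ be the Berezin integral. If
$Y$ is odd symplectic, then $Y(R)=\Pi TY$ is even symplectic and $Y(\bar R)=Y$. The recipe
above then leads to semidensities on $Y$ and to $\delta$-functions of Lagrangian
submanifolds, that is, to \v Severa's functor. The BV operator corresponds to the
derivation $\partial/\partial\theta$ of $R$. In the even case a half-density on $L$ enters
the kernel with the exponent $\dim R$. The superdimension of $\rc[\theta]$ is zero, which
explains why no density is needed in \cite{Se}. We do not know whether Theorem \ref{main}
has a version for supermanifolds, where positive definite inner products are not available.

\end{document}
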